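\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\Mreg}{\mathcal{M}_{\mathrm{reg}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\iso}{\mathfrak{iso}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tnabla}{\widetilde\nabla}
\newcommand{\inner}{\mathbin{\lrcorner}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Isom}{Isom}

\title[Structure of Noncommutative Deformations: A Short Proof]
{A Short Proof of the Structure Theorem for Noncommutative Deformations}
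\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D17; \emph{Secondary} 58B34}
\keywords{Poisson Geometry, Metacurvature, Killing Vectors}

\begin{document}

\begin{abstract}
Hawkins found three conditions that a Poisson bivector must satisfy if it
describes a noncommutative deformation of a Riemannian manifold. He proved
that on a compact manifold they force the bivector to be, locally, a constant
combination of products of commuting Killing vectors. I give a short proof of
this theorem, including the singular points and the global statement. A matrix
Riccati equation takes the place of symplectic realizations, and neither a
normal form for the metric nor a computation of its curvature is needed.
\end{abstract}

\maketitle

\section{Introduction}
A torus of isometries can be used to turn a compact Riemannian spin manifold
into a noncommutative geometry \cite{c-l}. The Poisson bivector that governs
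such a deformation to first order has the form
\begin{equation}
\label{decomposition}
\pi = \tfrac12 \Pi^{AB} X_A\wedge X_B ,
\end{equation}
where the $X_A$ are commuting Killing vectors and the $\Pi^{AB}$ are constants.

Hawkins showed that, locally, nothing else can happen. In \cite{haw1,haw2} he
derived three compatibility conditions between $\pi$ and the metric which are
necessary for a geometric deformation to exist. The main theorem of
\cite{haw2} (Thm.~6.6 there) says that on a compact manifold these conditions
imply \eqref{decomposition} over every simply connected open set.

The purpose of this paper is to give a simpler proof. The conditions concern a
flat contravariant connection $\D$, and my strategy is to show directly that
two tensors are $\D$-constant. The first is $\pi$. The second is the
difference between $\D$ and the Levi-Civita connection. Once this is known,
the Killing vectors appear as the constant sections of a flat connection.

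The rest of this section fixes the definitions and compares the argument with
earlier work. In Section~\ref{geodesics}, I write the Jacobi identities along
a geodesic as one Riccati equation and deduce that $\D\pi=0$. In
Section~\ref{killing}, I treat the second tensor and then prove the local and
global structure theorems (Thms.~\ref{local.thm} and \ref{global.thm}).

\subsection{Notation}
Throughout, $\M$ is a connected $n$-dimensional Riemannian manifold without
boundary, with Levi-Civita connection $\nabla$ and volume form $\epsilon$. The
volume form is only used locally, so $\M$ need not be orientable. Repeated
indices are summed, $\Lie$ is the Lie derivative, $\inner$ is contraction, and
$X\wedge Y = X\otimes Y-Y\otimes X$.

A Poisson bivector $\pi$ defines $\{f,g\}:=\pi(df,dg)$ and
$\#\alpha:=\pi(\alpha,\,\cdot\,)$. The Koszul bracket of $1$-forms is given by
\begin{equation}
\label{koszul}
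[\alpha,\beta]_\pi(Y)
= \#\alpha\bigl(\beta(Y)\bigr)-\#\beta\bigl(\alpha(Y)\bigr)
+(\Lie_Y\pi)(\alpha,\beta) .
\end{equation}
It satisfies $[df,dg]_\pi=d\{f,g\}$ and
$\#[\alpha,\beta]_\pi=[\#\alpha,\#\beta]$.

A point is \emph{regular} if the rank of $\pi$ is constant near it. The
regular points form a dense open set $\Mreg$, over which the image of $\#$ is
the tangent bundle $T\Sf$ of the symplectic foliation.

\subsection{Compatibility}
A \emph{contravariant connection} assigns to $1$-forms $\alpha,\beta$ a
$1$-form $\D_\alpha\beta$. This is $\R$-bilinear, linear over functions in
$\alpha$, and satisfies
$\D_\alpha(f\beta)=f\,\D_\alpha\beta+\#\alpha(f)\,\beta$. It extends to all
tensors in the usual way. From now on, $\D$ is the \emph{metric} contravariant
connection: the unique one that annihilates the metric and is torsion-free,
\[
\D_\alpha\beta-\D_\beta\alpha=[\alpha,\beta]_\pi .
\]

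For a function $f$ and a differential form $\sigma$, put
$\{f,\sigma\}=-\{\sigma,f\}:=\D_{df}\sigma$. The bracket of two $1$-forms
\cite[Sec.~2]{haw2} is a $2$-form $\{\alpha,\beta\}=\{\beta,\alpha\}$. It is
$\R$-bilinear and is characterized by the rules
\begin{align}
\label{product}
\{f\alpha,\beta\} &= f\,\{\alpha,\beta\}+\alpha\wedge\{f,\beta\} ,\\
\label{leibniz}
d\{f,\sigma\} &= \{df,\sigma\}+\{f,d\sigma\} ,
\end{align}
where $\sigma$ is a $1$-form. Equation \eqref{leibniz} also holds when
$\sigma$ is a function, because $\D$ is torsion-free.

\begin{definition}[{\cite[Def.~6.1]{haw2}}]
\label{compatible}
The Poisson structure is \emph{compatible} with the metric if:
\begin{enumerate}
\item
$\D$ is flat, i.e., $[\D_\alpha,\D_\beta]=\D_{[\alpha,\beta]_\pi}$.
\item
The \emph{metacurvature}
\[
M(df,\alpha,\beta)
:=\{f,\{\alpha,\beta\}\}-\{\{f,\alpha\},\beta\}-\{\alpha,\{f,\beta\}\}
\]
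is zero.
\item
$d(\pi\inner\epsilon)=0$.
\end{enumerate}
\end{definition}

The Jacobi identity for functions and the first two conditions are the three
cases of a single identity,
\begin{equation}
\label{jacobi}
\{f,\{\sigma,\tau\}\}=\{\{f,\sigma\},\tau\}+\{\sigma,\{f,\tau\}\} ,
\qquad \deg\sigma,\ \deg\tau\leq1 .
\end{equation}
The third condition says that Hamiltonian vector fields preserve volume, since
$\Lie_{\#df}\epsilon=\pm\, df\wedge d(\pi\inner\epsilon)$.

\subsection{Previous Results}
The only earlier proof of the theorem that I know of is the original one
\cite{haw2}. It computes the metacurvature of a symplectic manifold and lifts
the connection, geodesics, metacurvature, volume and metric to symplectic
realizations. An isotropic realization then yields a normal form for the
metric. This is reduced in two stages, using the Gauss equation of the leaves
and a Kaluza--Klein formula for the scalar curvature. None of these steps
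occurs below.

I do borrow four ideas from \cite{haw2}: the use of bounded polynomials along
cotangent geodesics, the formula for the bracket with a $\D$-constant
$1$-form, the continuation to singular points in the proof of
Thm.~\ref{local.thm}, and the construction of the group in
Thm.~\ref{global.thm}.

The closest later work is that of Boucetta and Saassai \cite{b-s}. They assume
that $\D$ is flat and that, over $\Mreg$, $\D_\alpha$ depends only on
$\#\alpha$ and $d$ takes $\D$-constant $1$-forms to $\D$-constant $2$-forms.
From this they obtain, near a regular point, Killing vectors that commute with
a $\D$-constant frame. Lemma~\ref{regular.lem} is the abelian case of their
theorem, with a shorter proof. For a compact manifold, they deduce their extra
assumptions \emph{from} Hawkins' theorem. Lemma~\ref{frame.lem} combines a
result of Boucetta \cite[Lem.~3.2]{bou} with \cite[Sec.~3]{b-s}.

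The new steps are Lem.~\ref{riccati.lem} and the direct proofs of
Thm.~\ref{parallel.thm} and Lem.~\ref{structure.lem}. All of the borrowed
steps are proved here as well.

\section{Geodesics}
\label{geodesics}
In this section and the next, $\M$ is compact and $\pi$ is compatible with the
metric.

Consider a curve of covectors $\xi(t)\in T^*_{u(t)}\M$ with $\dot u=\#\xi$. If
$S$ is a time-dependent tensor field, then the value of
$\partial_tS+\D_\xi S$ at $(t,u(t))$ depends only on the values of $S$ along
the curve. This defines a covariant derivative along the curve, and hence a
parallel transport, which is isometric.

\begin{definition}[\cite{fer}]
The curve is a \emph{cotangent geodesic} if $\xi$ is parallel.
\end{definition}

The cotangent geodesics are the integral curves of a vector field on $T^*\M$.
The length of $\xi$ is conserved and the sphere bundles are compact, so every
covector is the initial value of a cotangent geodesic defined on all of $\R$.

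\begin{lem}
\label{polynomial.lem}
Let $S$ be a tensor field on $\M$. If, for some $k$, the $k$th covariant
derivative of $S$ along every cotangent geodesic is zero, then $\D S=0$.
\end{lem}
\begin{proof}
In a parallel orthonormal frame along a cotangent geodesic, the components of
$S$ are polynomials in $t\in\R$. They are bounded, because $\M$ is compact, so
they are constant. Thus $\D_{\xi(0)}S=0$, and $\xi(0)$ is arbitrary.
\end{proof}

The next lemma will allow us to apply this to $\pi$. It makes no assumption
about the rank of $\pi$.

\begin{lem}
\label{riccati.lem}
Let $p(t)$ be the matrix of $\pi$ in a parallel coframe along a cotangent
geodesic. Near any given time, there are smooth $2n\times2n$ matrices of the
block form
\[
E(t)=\begin{pmatrix} a & p\\ -b & a^\tp\end{pmatrix} ,\qquad
N(t)=\begin{pmatrix} 0&0\\ h&0\end{pmatrix}
\]
such that $\tr E=0$ and
\begin{equation}
\label{riccati}
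\dot E=-E^2+[E,N] .
\end{equation}
\end{lem}
\begin{proof}
By applying a time-dependent linear map to a fixed chart, choose
time-dependent coordinates $x^i$ whose differentials at $u(t)$ are the given
coframe. The components $\xi_i$ of $\xi$ in this coframe are constant. Put
\[
f:=\xi_ix^i ,\qquad \alpha:=df ,\qquad H:=\partial_t+\{f,\,\cdot\,\} .
\]
Here $H$ acts on time-dependent forms, $\partial_t$ is taken at a fixed point
of $\M$, and $d$ and all brackets are taken at fixed $t$.

The operator $H$ is a derivation of the exterior product. By \eqref{jacobi},
it is also a derivation of the brackets of functions and $1$-forms. On the
curve $(t,u(t))$ it is the covariant derivative, so there $H\,dx^i=0$, and $H$
acts on any form by differentiating its components with respect to $t$. In
particular, the $1$-form
\[
\sigma=\sigma_k\,dx^k:=H\alpha
\]
vanishes on the curve.

Define matrices throughout the chart (the first index labels the row) by
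\[
\{x^i,x^j\}=p^{ij} ,\qquad
\{x^i,\alpha\}=a^i{}_k\,dx^k ,\qquad
s_{kl}=\partial\sigma_l/\partial x^k ,
\]
and write $s=h+b$ with $h$ symmetric and $b$ antisymmetric. By
\eqref{leibniz}, $dH-Hd=\{\alpha,\,\cdot\,\}$ on functions and $1$-forms.
Applying this to $\alpha$ and to $x^i$ gives
\begin{align*}
\{\alpha,\alpha\}&=d\sigma=b_{kl}\,dx^k\wedge dx^l
&&\text{throughout the chart,}\\
d(Hx^i)&=-a^i{}_k\,dx^k &&\text{on the curve.}
\end{align*}

Now apply $H$ to the three brackets $\{x^i,x^j\}$, $\{x^i,\alpha\}$ and
$\{\alpha,\alpha\}$, and evaluate on the curve. A bracket with a function
depends only on the differential of that function, and $\sigma_k=0$ on the
curve, so
\begin{align*}
\dot p^{ij}
&=\{Hx^i,x^j\}+\{x^i,Hx^j\}
=-a^i{}_k\,p^{kj}-p^{ik}a^j{}_k ,\\
\dot a^i{}_k\,dx^k
&=\{Hx^i,\alpha\}+\{x^i,\sigma\}
=\bigl(-a^i{}_l\,a^l{}_k+p^{il}s_{lk}\bigr)\,dx^k ,\\
\dot b_{kl}\,dx^k\wedge dx^l
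&=2\{\sigma,\alpha\}
=2\,dx^k\wedge\{\sigma_k,\alpha\}
=2\,s_{jk}\,a^j{}_l\,dx^k\wedge dx^l .
\end{align*}
The last line uses \eqref{product}. In matrix notation,
\begin{align*}
\dot p&=-ap-pa^\tp ,\\
\dot a&=-a^2+p(h+b) ,\\
\dot b&=(h-b)a-a^\tp(h+b) .
\end{align*}
These equations and the transpose of the second are the four blocks of
\eqref{riccati}.

It remains to compute the trace. The derivations $\Lie_{\#df}$ and $\D_{df}$
agree on functions, and by \eqref{leibniz},
\[
\Lie_{\#df}\,dx^i=d\{f,x^i\}=\D_{df}\,dx^i-a^i{}_k\,dx^k .
\]
Since $\D\epsilon=0$, it follows that
\begin{equation}
\label{trace}
\Lie_{\#df}\,\epsilon=-(\tr a)\,\epsilon .
\end{equation}
The third compatibility condition therefore gives $\tr E=2\tr a=0$.
\end{proof}

\begin{thm}
\label{parallel.thm}
$\D\pi=0$.
\end{thm}
\begin{proof}
For every $k\geq1$, eq.~\eqref{riccati} implies
\begin{equation}
\label{powers}
\frac{d}{dt}E^k=-kE^{k+1}+[E^k,N] .
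\end{equation}
Take the trace. Starting from $\tr E=0$, induction gives $\tr E^k=0$ for all
$k\geq1$, and so $E^{2n}=0$.

Now take the upper right block of \eqref{powers}. This block of any commutator
with $N$ is zero, so the $k$th derivative of $p$ is the upper right block of
$(-1)^k\,k!\,E^{k+1}$. It vanishes for $k=2n-1$, and
Lem.~\ref{polynomial.lem} applies.
\end{proof}

\section{Killing Vectors}
\label{killing}
The second tensor to which I will apply Lem.~\ref{polynomial.lem} is
\[
W_\alpha:=\nabla_{\#\alpha}-\D_\alpha .
\]
This is smooth on all of $\M$. Both connections preserve the metric, so
$W_\alpha$ is an antisymmetric endomorphism of $T\M$. I will also need the
familiar fact behind the uniqueness of the Levi-Civita connection.

\begin{lem}
\label{braid.lem}
A trilinear form that is symmetric in one pair of arguments and antisymmetric
in another pair is zero.
\end{lem}
\begin{proof}
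The product of the two transpositions has order $3$ and multiplies the form
by $-1$.
\end{proof}

\subsection{Frames}
In this subsection we work near a regular point, where $\pi$ has rank $r$.
Call an index \emph{leafwise} if it is at most $r$, and \emph{transverse}
otherwise.

\begin{lem}
\label{frame.lem}
Near a regular point there is a $\D$-constant orthonormal coframe
$e^1,\dots,e^n$ such that $e^{r+1},\dots,e^n$ span $K:=\ker\#$.
\end{lem}
\begin{proof}
For $\kappa\in K$, the operator $\D_\kappa$ is an antisymmetric endomorphism
of the cotangent space. I claim that it is zero.

The bundle $K$ is spanned by the differentials of local functions $z$ that are
constant along the leaves. For such a $z$ and any $f$, we have $\{z,f\}=0$ and
hence $\D_{dz}df=\D_{df}dz$. The right side lies in $K$ because $\D\pi=0$, so
$\D_\kappa$ takes values in $K$. Taking $f$ constant along the leaves as well
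shows that $\D_\kappa\lambda=\D_\lambda\kappa$ for $\kappa,\lambda\in K$. By
Lem.~\ref{braid.lem}, the form $\langle\D_\kappa\lambda,\mu\rangle$ vanishes
on $K$, so $\D_\kappa$ annihilates $K$. Thus $\D_\kappa\D_\kappa=0$, and
antisymmetry gives $\D_\kappa=0$.

Consequently $\D_\alpha$ depends only on $\#\alpha$, and $\D$ is an ordinary
flat connection on $T^*\M$ along each leaf. It preserves the metric and $K$.
Choose an orthonormal coframe adapted to $K$ over a transversal, and extend it
by parallel transport along the plaques of a foliated chart.
\end{proof}

Let $e_i$ be the dual frame, and write
\[
[e_i,e_j]=c^k_{ij}\,e_k ,\qquad v^i:=\#e^i=\pi^{ij}e_j .
\]
In this frame, $\D_{e^i}$ acts on a tensor by applying $v^i$ to its
components. So a tensor is $\D$-constant exactly when its components are
constant along the leaves; in particular, this is true of the $\pi^{ij}$. The
leafwise block of $(\pi^{ij})$ is invertible and its other entries are zero.

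\begin{lem}
\label{structure.lem}
The functions $c^k_{ij}$ are constant along the leaves.
\end{lem}
\begin{proof}
The coefficients $\omega_{ijk}:=\langle\nabla_{e_i}e_j,e_k\rangle$ are
antisymmetric in $j,k$ and satisfy
\[
c^k_{ij}=\omega_{ijk}-\omega_{jik} ,\qquad
2\omega_{ijk}=c^k_{ij}-c^i_{jk}+c^j_{ki} .
\]
We must show that their derivatives $\omega^l_{ijk}:=v^l(\omega_{ijk})$
vanish.

Since $\{f,e^k\}=0$ for all $f$, eq.~\eqref{leibniz} gives
$\{df,e^k\}=-\D_{df}\,de^k$. By \eqref{product}, this remains true with any
$1$-form in place of $df$. As $de^k(e_i,e_j)=-c^k_{ij}$, we obtain
\begin{equation}
\label{frame.bracket}
\{e^l,e^k\}(e_i,e_j)=v^l(c^k_{ij}) .
\end{equation}
By \eqref{jacobi}, the $2$-form $\{e^l,e^k\}$ is $\D$-constant. Hence the
functions $v^l(c^k_{ij})$, and with them the $\omega^l_{ijk}$, are constant
along the leaves.

The components of $W$ are
$\langle W_{e^q}e_j,e_k\rangle=\pi^{qi}\omega_{ijk}$, so those of $\D W$ are
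$\pi^{qi}\omega^l_{ijk}$. Therefore $\D\D W=0$ near every regular point, and
by density on all of $\M$. Lemma~\ref{polynomial.lem} with $k=2$ now gives
$\D W=0$. Since also $v^l=0$ for transverse $l$, we have
\begin{equation}
\label{vanishing}
\omega^l_{ijk}=0\quad\text{if $i$ is leafwise or $l$ is transverse.}
\end{equation}

The rest is linear algebra. The bracket \eqref{frame.bracket} is symmetric in
$k,l$, so
\begin{equation}
\label{symmetry}
\omega^l_{ijk}-\omega^l_{jik}=\omega^k_{ijl}-\omega^k_{jil} .
\end{equation}
Let $i$ be transverse and $l$ leafwise, and use \eqref{vanishing} to delete
terms from \eqref{symmetry}. By antisymmetry in $j,k$, there are three cases.
\begin{enumerate}
\item
If $j$ is leafwise and $k$ transverse, what remains is $\omega^l_{ijk}=0$.
\item
If $j$ and $k$ are leafwise, what remains is
$\omega^l_{ijk}=\omega^k_{ijl}$. Apply Lem.~\ref{braid.lem} to the leafwise
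indices $j,k,l$.
\item
If $j$ and $k$ are transverse, what remains is
$\omega^l_{ijk}=\omega^l_{jik}$. Apply Lem.~\ref{braid.lem} to the transverse
indices $i,j,k$.
\end{enumerate}
In every case $\omega^l_{ijk}=0$.
\end{proof}

\subsection{Local Structure}
The Killing vectors that we want are the symmetries of this frame that are
tangent to the leaves.

\begin{lem}
\label{regular.lem}
Near a regular point, $T\Sf$ has a frame of commuting Killing vectors
$X_1,\dots,X_r$ such that \eqref{decomposition} holds with a constant,
invertible matrix $\Pi^{AB}$, and
\begin{equation}
\label{D.formula}
\D_\alpha=\Pi^{AB}\alpha(X_A)\,\Lie_{X_B} .
\end{equation}
\end{lem}
\begin{proof}
Define an ordinary connection by $\nabla'_YX:=e^i(Y)\,[e_i,X]$, so that
$\nabla'_{e_i}=\Lie_{e_i}$ on all tensors. Because $\D$ is torsion-free,
$[e^i,e^j]_\pi=0$. By \eqref{koszul}, this says that $\nabla'\pi=0$. In
particular, $\nabla'$ preserves $T\Sf$. Its curvature is
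\[
R'(e_i,e_j)X=[[e_i,e_j],X]-c^k_{ij}\,[e_k,X]=-X(c^k_{ij})\,e_k ,
\]
which vanishes for $X\in T\Sf$ by Lem.~\ref{structure.lem}. So $T\Sf$ has a
local $\nabla'$-constant frame $X_A$. The matrix $\Pi^{AB}$ of $\pi$ in this
frame is constant and invertible.

Each $X_A$ commutes with the orthonormal frame $e_i$, so it is a Killing
vector and $\Lie_{X_A}e^i=0$. The two sides of \eqref{D.formula} agree on
functions and annihilate the $e^i$, so they are equal.

Finally, the $v^i$ with leafwise $i$ form another frame of $T\Sf$, and
$[v^i,v^j]=\#[e^i,e^j]_\pi=0$. Expand $X_A=y_{Ai}\,v^i$ in this frame. Since
$X_A$ commutes with the $e_k$ and annihilates the $\pi^{jk}$,
\[
0=[v^j,X_A]=v^j(y_{Ai})\,v^i .
\]
Thus the $y_{Ai}$ are constant along the leaves, and $[X_A,X_B]=0$.
\end{proof}

To reach the singular points, we use Kostant's description of Killing vectors
\cite{kos}. Let $R$ be the Riemann tensor, and give the bundle
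$\iso(T\M):=T\M\oplus\so(T\M)$ the connection
\[
\tnabla_Y(X,w):=\bigl(\nabla_YX-w(Y),\ \nabla_Yw-R(Y,X)\bigr) .
\]
Over any open set, the $\tnabla$-constant sections are precisely the pairs
$\tilde X:=(X,\nabla X)$ in which $X$ is a Killing vector.

\begin{thm}[Hawkins]
\label{local.thm}
Let $\pi$ be a compatible Poisson structure, of maximum rank $2m$, on a
compact, connected Riemannian manifold $\M$. Then $\iso(T\M)$ has a flat,
$\tnabla$-invariant subbundle $V$ of rank $2m$ with the following property. On
every simply connected open set there are commuting Killing vectors
$X_1,\dots,X_{2m}$ such that the $\tilde X_A$ form a $\tnabla$-constant frame
of $V$ and
\[
\pi=\tfrac12\Pi^{AB}X_A\wedge X_B
\]
for a constant, invertible matrix $\Pi^{AB}$.
\end{thm}
\begin{proof}
Regard the map $\alpha\mapsto(\#\alpha,W_\alpha)$ as a section $\Phi$ of
$T\M\otimes\iso(T\M)$. Its covariant derivative with respect to $\nabla$ and
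$\tnabla$ is a section $\Psi$ of $\End(T\M)\otimes\iso(T\M)$. Both are smooth
on all of $\M$.

On vector fields, $\nabla_X-\Lie_X$ is the endomorphism $\nabla X$. Near a
regular point, eq.~\eqref{D.formula} therefore gives
\[
\Phi=\Pi^{AB}X_A\otimes\tilde X_B ,\qquad
\Psi=\Pi^{AB}\,\nabla X_A\otimes\tilde X_B ,
\]
so the pair $\tilde\pi:=(\Phi,\Psi)$ equals
$\frac12\Pi^{AB}\tilde X_A\wedge\tilde X_B$ there. As $\Mreg$ is dense,
$\tilde\pi$ is a $\tnabla$-constant section of $\wedge^2\iso(T\M)$ over the
whole of $\M$. Its component in $\wedge^2T\M$ is $\pi$.

Since $\tilde\pi$ is constant, its image as a map $\iso(T\M)^*\to\iso(T\M)$ is
a $\tnabla$-invariant subbundle $V$, and $\tilde\pi$ is a nondegenerate
section of $\wedge^2V$. Near a regular point, the vectors of
Lem.~\ref{regular.lem} give a constant frame of $V$. So the curvature of $V$
vanishes on $\Mreg$, and hence everywhere. Points where $\pi$ has maximum rank
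are regular, so $V$ has rank $2m$.

Over a simply connected open set, choose any constant frame of $V$. It has the
form $\tilde X_A$ for Killing vectors $X_A$, and the matrix of $\tilde\pi$ in
this frame is constant and invertible. Projecting to $\wedge^2T\M$ gives the
formula for $\pi$. Near a regular point, these $X_A$ are constant combinations
of the commuting vectors of Lem.~\ref{regular.lem}. Their brackets thus vanish
on a dense set, and so vanish identically.
\end{proof}

\subsection{Global Structure}
The global statement \cite[Thm.~6.7]{haw2} follows as it does in the original
paper. I use the standard facts that the isometry group of a complete,
connected Riemannian manifold is a Lie group, that it acts properly, and that
its Lie algebra consists of all the Killing vectors (see \cite{k-n}).

\begin{thm}[Hawkins]
\label{global.thm}
Under the hypotheses of Thm.~\ref{local.thm}, there are a Riemannian covering
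$\Mt\to\M$ and a closed subgroup $G\subseteq\Isom(\Mt)$, with Lie algebra
$\g$, for which:
\begin{enumerate}
\item
$\M=\Mt/\Gamma$, where $\Gamma$ is a discrete and cocompact subgroup of $G$.
\item
The lift of $\pi$ to $\Mt$ comes from an $\Ad_G$-invariant element
$\Pi\in\wedge^2\g$.
\item
The closed subgroup $T$ generated by the span of $\Pi$ is connected, abelian
and normal in $G$.
\item
$T\cap\Gamma$ is trivial and $T\,\Gamma$ is dense in $G$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Mt$ be the covering that corresponds to the kernel of the holonomy
representation of $V$, and let $\Gamma$ be its deck group. The constant
sections of $V$ over $\Mt$ give a $2m$-dimensional abelian Lie algebra $\ab$
of Killing vectors. The section $\tilde\pi$ gives a nondegenerate element
$\Pi\in\wedge^2\ab$, which induces the lift of $\pi$. The group $\Gamma$ acts
on $\ab$ through the holonomy representation, hence faithfully. It fixes
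$\Pi$, because $\tilde\pi$ is defined on $\M$.

Since $\Mt$ is complete, we can define $T$ to be the closure of $\exp\ab$ in
$\Isom(\Mt)$. This is connected, abelian and normalized by $\Gamma$. It acts
trivially on $\ab$, so $T\cap\Gamma$ is trivial. The group $T\,\Gamma$
normalizes $T$ and fixes $\Pi$, and so does its closure $G$.

As a deck group, $\Gamma$ is discrete. Choose $x\in\Mt$ and a compact set
$C\subseteq\Mt$ with $\Gamma C=\Mt$. The set $\{g\in G\mid gx\in C\}$ is
compact by properness, and it meets every coset $\Gamma g$. So $\Gamma$ is
cocompact.
\end{proof}

\section{Conclusions}
Each hypothesis has a visible role in this proof. Flatness and vanishing
metacurvature make $H$ a derivation, which produces the Riccati equation. The
volume condition makes the solution nilpotent. Compactness turns polynomials
into constants. This also shows that two of the hypotheses can be weakened.

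First, the proof of Thm.~\ref{local.thm} uses compactness only through
Lem.~\ref{polynomial.lem}, applied to $\pi$ and $W$. That theorem therefore
holds on any complete, connected manifold on which $\pi$ and $\nabla\pi$ are
bounded, with no bound on the curvature. Indeed, cotangent geodesics then have
bounded speed, so they are complete. The tensor $W$ is bounded, because
\eqref{koszul} gives
$W_\alpha\beta-W_\beta\alpha=-(\nabla\pi)(\alpha,\beta)$, and by
Lem.~\ref{braid.lem} this determines $W$ as a universal linear function of
$\nabla\pi$.

Second, on a compact manifold the third condition of Def.~\ref{compatible} can
be replaced by the assumption that Hamiltonian vector fields preserve
$\rho\,\epsilon$ for \emph{some} smooth function $\rho>0$. Equations
\eqref{riccati} and \eqref{trace} were derived without the third condition,
and the latter now gives $\tr E=\frac{d}{dt}\log\rho^2$. If $U(t)$ is an
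invertible solution of $\dot U=-NU$, then $F:=U^{-1}EU$ satisfies
$\dot F=-F^2$. Taking the given time to be $0$, we get $F=F_0(1+tF_0)^{-1}$
and
\[
\tr E=\frac{d}{dt}\log\det(1+tF_0) .
\]
Thus $\rho^2$ is a polynomial of degree at most $2n$ along every cotangent
geodesic. By Lem.~\ref{polynomial.lem}, Hamiltonian vector fields annihilate
$\rho$, and so they preserve $\epsilon$ after all.

\end{document}
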